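# A short proof of the Bogachev–Shaposhnikov theorem on boundary measures for double divergence form equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogachev and Shaposhnikov proved that nonnegative or bounded solutions of a double divergence form elliptic equation have measures as boundary values. They also proved that the Dirichlet problem with measure data is well posed and stable under approximation. We give a short proof of all three assertions. The boundary measure comes from one convex truncation of a test function and the Riesz representation theorem. Solvability and stability come from inverting one operator. The proof also gives norm convergence of solutions when the boundary measures converge only weakly.

## 1. The theorem

Let $D\subset\mathbb R^d$ be a bounded domain of class $C^2$, with outer unit normal $\nu$ and surface measure $\sigma$. Fix $d<p<\infty$ and put $q=p/(p-1)$. All matrices are symmetric. A *measure* is a finite signed Borel measure on $\partial D$, and $\|\eta\|$ is its total variation. Weak convergence of measures means convergence against $C(\partial D)$. For a matrix field $S$ and a vector field $T$, write
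$$
L_{S,T}u=\operatorname{tr}(SD^2u)+\langle T,\nabla u\rangle,\qquad S_{\nu\nu}=\langle S\nu,\nu\rangle .
$$

Our standing assumption is the following.

**(H)** The field $A$ is continuous on $\overline D$ with modulus of continuity $\omega$, and $\theta I\le A\le\theta^{-1}I$ for some $\theta>0$. Moreover $b\in L^p(D)$, $G\in L^q(D)$ and $h\in L^1(D)$.

In [BS] the coefficients are given on an open set $\Omega\supset\overline D$. Their hypotheses (H1)–(H3) imply (H) by restriction.

A function $\varrho\in L^q(D)$ solves the equation
$$
\operatorname{div}^2(\varrho A)-\operatorname{div}(\varrho b)=\operatorname{div}^2G-\operatorname{div}h \tag{1}
$$
in $D$ if $\int_D\varrho L_{A,b}u\,dx=\int_DL_{G,h}u\,dx$ for all $u\in C_c^\infty(D)$.

Let $X=W^{2,p}(D)\cap W^{1,p}_0(D)$, with the $W^{2,p}$ norm. Since $p>d$, the embedding $X\subset C^1(\overline D)$ is compact. For $u\in X$ we have $u=0$ and $\nabla u=(\partial_\nu u)\nu$ on $\partial D$. Thus the definition in [BS] reads as follows: $\varrho\in L^q(D)$ solves the *Dirichlet problem* with measure $\eta$ if
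$$
\int_D\varrho L_{A,b}u\,dx=\int_DL_{G,h}u\,dx+\int_{\partial D}A_{\nu\nu}\,\partial_\nu u\,d\eta
\qquad\text{for all }u\in X. \tag{2}
$$
In [BS] this boundary condition is written $\varrho|_{\partial D}=\eta+\kappa\sigma$, where $\kappa=G_{\nu\nu}/A_{\nu\nu}$. The term $\kappa\sigma$ is only a symbol unless $G$ is continuous.

**Theorem.** *Assume* (H).

**(A) Boundary values.** *Let $G$ be bounded, and let $\varrho\in L^q(D)$ be a solution of* (1) *in $D$ that is bounded below. Then* (2) *holds for exactly one measure $\eta$. If $\varrho$ is bounded, then $\eta$ has a bounded density with respect to $\sigma$. If $G$ is continuous on $\overline D$ and $\varrho\ge c$ for a constant $c$, then $\eta+\kappa\sigma\ge c\sigma$.*

**(B) Well-posedness.** *For every measure $\eta$, problem* (2) *has exactly one solution $\varrho\in L^q(D)$, and*
$$
\|\varrho\|_q\le C\big(\|\eta\|+\|G\|_q+\|h\|_1\big).
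$$
*Here $C$ depends only on $d,p,D,\theta,\omega$ and a bound for $\|b\|_p$. If $G=0$, $h=0$ and $\eta\ge0$, then $\varrho\ge0$.*

**(C) Stability.** *Let each quadruple $(A_n,b_n,G_n,h_n)$ satisfy* (H). *Suppose that $A_n\to A$ uniformly, $b_n\to b$ in $L^p$, $G_n\to G$ in $L^q$, $h_n\to h$ in $L^1$, and that the measures $\eta_n$ converge weakly to $\eta$. Then the corresponding solutions of* (2) *satisfy $\|\varrho_n-\varrho\|_q\to0$.*

### Previous results

For the Laplacian, (A) is a form of the classical Herglotz theorem; see [MV]. For double divergence form equations, the Dirichlet problem with boundary data given by functions is treated in [EM], [DEK] and [DKK]; see also the survey [K].

Measure data under (H) were introduced by Bogachev and Shaposhnikov [BS], and theirs is the only earlier proof I know in this generality. Parts (A)–(C) contain the three main results listed in their introduction:

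- Part (A) contains their Theorems 2.1 and 2.3, where $G$ is continuous and $\varrho$ is nonnegative or bounded.
- Parts (B) and (C) contain their Theorems 2.4 and 3.1 and Corollary 3.2. Their "admissible approximations" by smooth data are a special case of the sequences in (C).

### What is new

The main simplification is the proof of (A). In [BS] one first treats solutions defined beyond $\overline D$. One mollifies the equation, bounds the surface integrals of the mollified solutions, controls a commutator, and extracts a weak limit. For solutions defined only in $D$, one then takes a uniform $C^2$ exhaustion and extracts a second weak limit. This requires moving test functions between domains by boundary charts and proving convergence of the normals.

Lemma 1 below replaces both stages. It works on the fixed domain with the given solution, and it uses no elliptic theory.

For (B) and (C), [BS] solves smooth problems, passes to a weak limit, and derives a separate error equation for norm convergence. Here these steps are replaced by the formula $\varrho=(L^*)^{-1}F$.

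The statement is also stronger in three ways.

1. In (A), $G$ need only be bounded.
2. In (B), the constant does not depend on the modulus of integrability of $|b|^p$.
3. In (C), weak convergence of $\eta_n$ gives norm convergence of $\varrho_n$. Theorem 3.1 of [BS] gives norm convergence when $\eta_n\to\eta$ in variation, which smooth boundary data cannot achieve if $\eta$ has a singular part.

The tools are classical. The convexity inequality in Lemma 1 is the one behind Kato's inequality [Ka, BP] and Lyapunov function estimates for Kolmogorov equations [BKRS]. The step from positivity to a measure follows the usual proof that positive distributions are measures. The duality in (B) is the standard transposition method, used in [EM] and, for the a priori estimate, in [BS]. No result of [BS] is used below.

## 2. Proof of (A)

Fix $\varphi\in X$ with $\partial_\nu\varphi=1$ on $\partial D$. For example, $-\operatorname{dist}(\cdot,\partial D)$ is of class $C^2$ near the boundary in $\overline D$ [GT, Lemma 14.16], and we may multiply it by a cutoff.

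**Lemma 1.** *Let $M\in L^q(D)$ be a matrix field with $M\ge0$ a.e., and let $V\in L^1(D)$ be a vector field. Suppose that*
$$
\Lambda(u)=\int_DL_{M,V}u\,dx
$$
*vanishes for all $u\in C_c^\infty(D)$. Then there is exactly one measure $\mu$ such that*
$$
\Lambda(u)=\int_{\partial D}\partial_\nu u\,d\mu\qquad\text{for all }u\in X,
$$
*and this measure is nonnegative.*

*Proof.* The functional $\Lambda$ is continuous on $X$. Every compactly supported element of $X$ is a limit in $X$ of functions in $C_c^\infty(D)$, so $\Lambda$ vanishes on it. Hence $\Lambda(u)$ depends only on the values of $u$ near $\partial D$. We claim that, for $u\in X$,
$$
\partial_\nu u>0\ \text{ on }\partial D\quad\Longrightarrow\quad\Lambda(u)\ge0. \tag{3}
$$

Such a function $u$ is negative in $D$ outside a compact subset. Subtracting a large multiple of a cutoff in $C_c^\infty(D)$, we may assume that $u<0$ throughout $D$.

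Choose a smooth convex function $\Phi$ that is constant for $t\le-2$ and satisfies $\Phi(t)=t$ for $t\ge-1$. Then $u_k=\Phi(ku)/k$ belongs to $X$ and equals $u$ near $\partial D$. Since $M\ge0$, the chain rule gives
$$
L_{M,V}u_k=\Phi'(ku)L_{M,V}u+k\Phi''(ku)\langle M\nabla u,\nabla u\rangle\ \ge\ \Phi'(ku)L_{M,V}u .
$$
Now $0\le\Phi'\le1$, and $\Phi'(ku)\to0$ at every point of $D$ as $k\to\infty$. By dominated convergence,
$$
\Lambda(u)=\Lambda(u_k)\ge\int_D\Phi'(ku)L_{M,V}u\,dx\longrightarrow0 .
$$
This proves (3).

For arbitrary $u\in X$, apply (3) to $t\varphi\pm u$ with $t>\max_{\partial D}|\partial_\nu u|$. This yields
$$
|\Lambda(u)|\le\Lambda(\varphi)\max_{\partial D}|\partial_\nu u| .
$$
So $\partial_\nu u\mapsto\Lambda(u)$ is a well-defined functional of norm at most $\Lambda(\varphi)$ on a subspace of $C(\partial D)$. By the Hahn–Banach and Riesz theorems it is represented by a measure $\mu$ with $\|\mu\|\le\Lambda(\varphi)$. Since $\Lambda(\varphi)=\mu(\partial D)$, this forces $\mu\ge0$.

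Finally, any representing measure satisfies $\int f\,d\mu=\Lambda(f\varphi)$ for every polynomial $f$, so it is unique. ∎

*Proof of* (A). Let $N\in C^1(\overline D)$ be any matrix field with $N\le\varrho A-G$ a.e. One such field is $N=-KI$ with a large constant $K$. The divergence theorem for $N\nabla u$ gives
$$
\int_DL_{N,\operatorname{div}N}\,u\,dx=\int_{\partial D}N_{\nu\nu}\,\partial_\nu u\,d\sigma,\qquad u\in X,
$$
where $(\operatorname{div}N)^j=\sum_i\partial_iN^{ij}$. By this identity and (1), Lemma 1 applies to
$$
M=\varrho A-G-N\in L^q(D),\qquad V=\varrho b-h-\operatorname{div}N\in L^1(D).
$$
Identity (2) says exactly that $A_{\nu\nu}\eta-N_{\nu\nu}\sigma$ is the measure $\mu$ of the lemma. As $A_{\nu\nu}\ge\theta$, there is exactly one such $\eta$. It does not depend on $N$, because (2) does not. Since $\mu\ge0$,
$$
A_{\nu\nu}\,\eta\ge N_{\nu\nu}\,\sigma . \tag{4}
$$

If $\varrho$ is bounded, apply (4) with $N=-KI$ to both $(\varrho,G,h,\eta)$ and $(-\varrho,-G,-h,-\eta)$. This gives $|\eta|\le\theta^{-1}K\sigma$.

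If $G$ is continuous and $\varrho\ge c$, let $N$ tend to $cA-G$ uniformly from below. Then (4) becomes $\eta+\kappa\sigma\ge c\sigma$. ∎

## 3. Proofs of (B) and (C)

Write $L=L_{A,b}$. We use two textbook facts about nondivergence form equations. Both are elementary when $d=1$.

**(E1)** [GT, Theorems 9.13 and 9.15]. The operator $L_{A,0}:X\to L^p(D)$ is bijective, and
$$
\|u\|_X\le C\big(\|L_{A,0}u\|_p+\|u\|_p\big),\qquad C=C(d,p,D,\theta,\omega).
$$

**(E2)** Aleksandrov's maximum principle [GT, Theorem 9.1]. For $u\in X$,
$$
\sup_Du\le C\|(Lu)^-\|_d,
$$
where $C$ depends only on $d,D,\theta$ and a bound for $\|b\|_d$.

The next lemma is known, and [BS] quotes a version of it from [V]. We include the proof to show the dependence of the constant.

**Lemma 2.** *The operator $L:X\to L^p(D)$ is an isomorphism. The norm of $L^{-1}$ is bounded in terms of $d,p,D,\theta,\omega$ and a bound for $\|b\|_p$.*

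*Proof.* The operator is bounded because $X\subset C^1(\overline D)$. We have three inequalities:
$$
\begin{aligned}
\|u\|_X&\le C\big(\|Lu\|_p+\|b\|_p\|\nabla u\|_\infty+\|u\|_\infty\big),\\
\|\nabla u\|_\infty&\le\varepsilon\|u\|_X+C_\varepsilon\|u\|_\infty,\\
\|u\|_\infty&\le C\|Lu\|_p .
\end{aligned}
$$
The first follows from (E1). The second holds for every $\varepsilon>0$ by compactness of $X\subset C^1(\overline D)$. The third is (E2) applied to $\pm u$. For small $\varepsilon$ they give $\|u\|_X\le C\|Lu\|_p$.

The same estimate holds for $L_{A,tb}$, uniformly in $t\in[0,1]$. Since $L_{A,0}$ is onto, so is $L$, by the method of continuity [GT, Theorem 5.2]. ∎

*Proof of* (B). Let $F(u)$ denote the right side of (2). Hölder's inequality and the embedding $X\subset C^1(\overline D)$ give
$$
\|F\|_{X^*}\le C\big(\|\eta\|+\|G\|_q+\|h\|_1\big). \tag{5}
$$
Problem (2) is the equation $L^*\varrho=F$, where $L^*:L^q(D)\to X^*$ is the Banach space adjoint of $L$. By Lemma 2, $L^*$ is an isomorphism and $\|(L^*)^{-1}\|=\|L^{-1}\|$. Hence
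$$
\varrho=(L^*)^{-1}F
$$
is the unique solution, and (5) gives the estimate.

Now let $G=0$, $h=0$ and $\eta\ge0$. For $0\le f\in L^p(D)$, the function $u=L^{-1}f$ is nonpositive by (E2). Thus $\partial_\nu u\ge0$, and (2) gives $\int_D\varrho f\,dx\ge0$. Therefore $\varrho\ge0$. ∎

*Proof of* (C). Let $L_n$ and $F_n$ correspond to the $n$-th data. Then
$$
\|L_n-L\|_{X\to L^p}\le C\big(\|A_n-A\|_\infty+\|b_n-b\|_p\big)\to0 .
$$
Inversion is continuous on the set of isomorphisms, so
$$
(L_n^*)^{-1}\to(L^*)^{-1}\quad\text{in operator norm.} \tag{6}
$$

It remains to show that $F_n\to F$ in the norm of $X^*$. For the integrals over $D$ this follows from (5), applied to $G_n-G$ and $h_n-h$.

For the boundary term, $\sup_n\|\eta_n\|<\infty$ by the uniform boundedness principle. So the measures $(A_n)_{\nu\nu}\eta_n-A_{\nu\nu}\eta$ are bounded in variation and tend weakly to zero. As functionals on $C(\partial D)$, they therefore tend to zero uniformly on every relatively compact set. The set $\{\partial_\nu u:\|u\|_X\le1\}$ is relatively compact, because $X\subset C^1(\overline D)$ is compact. Hence $F_n\to F$ in $X^*$, and $\varrho_n=(L_n^*)^{-1}F_n\to\varrho$ in $L^q(D)$. ∎

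This completes the proof of the theorem.

## 4. Two complements

The same methods give two further statements of [BS], namely Corollary 3.3 and Theorem 2.2. Neither is needed above.

**Corollary 3 (smooth approximation).** *Let $\varrho\in L^q(D)$ be any solution of* (1) *in $D$, and let $A_n,b_n,G_n,h_n$ be smooth and as in* (C). *Then the equations with these coefficients have solutions $\varrho_n\in C^\infty(D)$ with $\varrho_n\to\varrho$ in $L^q(D)$. If $G_n=G=0$, $h_n=h=0$ and $\varrho\ge0$, one can take $\varrho_n\ge0$.*

*Proof.* Put $\varrho_n=(L_n^*)^{-1}\widetilde F_n$, where
$$
\widetilde F_n(u)=\int_D\big(\varrho Lu+L_{G_n-G,\,h_n-h}u\big)\,dx,\qquad u\in X.
$$
For $u\in C_c^\infty(D)$, equation (1) gives $\widetilde F_n(u)=\int_DL_{G_n,h_n}u\,dx$. So $\varrho_n$ solves the $n$-th equation. It is smooth in $D$, as is every distributional solution of an elliptic equation with smooth coefficients and smooth right side. Since $\widetilde F_n\to L^*\varrho$ in $X^*$, (6) gives $\varrho_n\to\varrho$.

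In the nonnegative case, take instead the measure $\eta\ge0$ given by (A), and apply (B) and (C) with $\eta_n=\eta$. ∎

**Corollary 4 (almost every sphere).** *In* (A), *let $D=B(x_0,R_1)$ and let $G$ be continuous. Fix a Borel version of $\varrho$, and let $\eta_R$ be its boundary measure on $B(x_0,R)$. Then $\eta_R+\kappa\sigma=\varrho\sigma$ for almost every $R\in(0,R_1)$.*

*Proof.* Take $x_0=0$. Put $M=\varrho A-G$, $P=L_{M,\varrho b-h}$ and $s(x)=|x|^2/2$, and write $t=R^2/2$. For a polynomial $f$, identity (2) on $B_R$ gives
$$
J(t):=\int_{\{s<t\}}P\big((s-t)f\big)\,dx=R\int_{\partial B_R}fA_{\nu\nu}\,d\eta_R .
$$
For $\chi\in C_c^\infty(0,R_1^2/2)$, let $\Psi(r)=\int_r^\infty(r-t)\chi(t)\,dt$. Then $\Psi'(r)=\int_r^\infty\chi(t)\,dt$ and $\Psi''=-\chi$, so the product and chain rules give
$$
P\big(\Psi(s)f\big)=\int_s^\infty\chi(t)\,P\big((s-t)f\big)\,dt-\chi(s)f\langle Mx,x\rangle .
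$$
Since $\Psi(s)f\in C_c^\infty(D)$, the left side has integral zero by (1). Fubini's theorem and polar coordinates now give
$$
\int\chi(t)J(t)\,dt=\int\chi(t)\,R\int_{\partial B_R}fM_{\nu\nu}\,d\sigma\,dt .
$$
Here $\chi$ is arbitrary. Letting $f$ range over the polynomials with rational coefficients, we obtain, for almost every $R$,
$$
A_{\nu\nu}\eta_R=M_{\nu\nu}\sigma=A_{\nu\nu}(\varrho-\kappa)\sigma .
$$
Dividing by $A_{\nu\nu}$ finishes the proof. ∎
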